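# Every real self-adjoint boundary condition is a homogenized Robin condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all homogenized limits of the Robin Laplacian with a fixed negative coefficient, for example $\partial_\nu U=U$, under boundary oscillations of vanishing amplitude. On a smooth bounded domain with connected boundary, the strong resolvent limits are exactly the real self-adjoint realizations of the Laplacian, local or not. The weak limits are exactly the real generalized resolvents, and they include a perfectly transparent wall. In the plane, the norm resolvent limits are exactly the real self-adjoint realizations with compact resolvent. A local version holds for coefficients that change sign.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded domain with $C^\infty$ boundary $\Gamma$ and outward normal $\nu$. Fix a real function $a\in C^\infty(\overline\Omega)$. For $0\le h\in C^\infty(\Gamma)$ with small supremum, put
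$$\Omega_h=\Omega\setminus\{x-r\nu(x):x\in\Gamma,\ 0<r\le h(x)\}.$$
Let $H(h)$ be $-\Delta$ in $L^2(\Omega_h)$ with the condition $\partial_\nu U+aU=0$. Let $R_h(z)$ be its resolvent, regarded as an operator in $L^2(\Omega)$ by restriction and extension by zero. A *roughening* is a sequence of such functions $h_k$ with $\|h_k\|_\infty\to0$. We ask which limits $R_{h_k}(z)$ can have.

### Previous results

Oscillations of bounded slope multiply $a$ by an area factor, and steep oscillations turn a positive $a$ into the Dirichlet condition. See Dancer–Daners [9], Chechkin–Friedman–Piatnitski [8] and Arrieta–Bruschi [2]. Borisov, Cardone, Faella and Perugia [3] proved these facts in the norm resolvent sense, with rates, for a periodically oscillating strip.

Later work gave stability theorems on general varying domains [6] and operator estimates for non-periodic boundaries with Dirichlet and Neumann conditions [4, 5]. In a related model, resonant potentials near the boundary produce a Robin condition [13]. In all these results the limit condition is local.

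The case of negative or sign-changing $a$ on a steeply oscillating boundary is left open in [3, end of §1]. There the bottom of the spectrum tends to $-\infty$, so uniform coercivity is lost. To my knowledge, no description of the possible limits was known.

### New results

Let $S$ be $-\Delta$ on $C_c^\infty(\Omega)$. An operator is *real* if it commutes with complex conjugation. A *real generalized resolvent* of $S$ is a function
$$R(z)=\operatorname{pr}_{L^2(\Omega)}(\widetilde H-z)^{-1}\big|_{L^2(\Omega)},\qquad z\notin\mathbb R.$$
Here $\widetilde H$ is a real self-adjoint extension of $S$ in $L^2(\Omega)\oplus\mathcal E$, and $\mathcal E$ is a separable Hilbert space with a conjugation, possibly zero.

**Theorem A.** *Let $\Gamma$ be connected and $a<0$ on $\Gamma$.*

1. *Every roughening has a subsequence along which $R_{h_k}(z)$ converges weakly for all $z\notin\mathbb R$. The limits that occur are exactly the real generalized resolvents of $S$.*
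2. *Let $H$ be self-adjoint in $L^2(\Omega)$. There is a roughening with $R_{h_k}(z)\to(H-z)^{-1}$ strongly if and only if $H$ is a real extension of $S$.*

**Theorem B.** *Let $n=2$, let $\Gamma$ be connected, and let $a<0$ on $\Gamma$. For $H$ self-adjoint in $L^2(\Omega)$, there is a roughening with $\|R_{h_k}(z)-(H-z)^{-1}\|\to0$ if and only if $H$ is a real extension of $S$ with compact resolvent.*

**Theorem C.** *Let $\Gamma$ and $a$ be arbitrary, and let $\omega\subset\Gamma$ be a connected open set on which $a<0$. Let $K$ be any bounded real symmetric operator on $L^2(\omega)$, extended by zero to $L^2(\Gamma)$. There is a roughening, supported in $\omega$, whose strong resolvent limit is the Laplacian with the condition*
$$\partial_\nu U+aU+K(U|_\Gamma)=0 .$$

For example, each of the following is obtained from $\partial_\nu U=U$ by changing only the shape of the wall.

- On a disc, the antipodal gluing $U(-x)=U(x)$, $\partial_\nu U(-x)=-\partial_\nu U(x)$ is a norm resolvent limit.
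- The Krein–von Neumann Laplacian is a strong resolvent limit.
- Taking $\widetilde H=-\Delta$ in $L^2(\mathbb R^n)$ gives a wall that becomes invisible. The resolvents converge weakly to the free resolvent restricted to $\Omega$.

In all three theorems, $h_k$ can be chosen to tend to zero in $C^{0,\alpha}$ for every $\alpha<1$. This is sharp: with bounded Lipschitz constants, only ordinary Robin conditions occur (Lemma 2.1).

Neither hypothesis of Theorem A can be dropped. If $a\ge0$, every limit operator is nonnegative. If $\Gamma$ is disconnected, multiplication by a smooth function that is locally constant near $\Gamma$ preserves $D(H(h))$. It then preserves the domain of any strong limit, so different components cannot be coupled.

The roughenings we construct have many scales and are tuned to $a$. We obtain no rates for them, and we do not know whether Theorem B holds for $n\ge3$.

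For the periodic strip of [3], we also identify the typical behaviour for a coefficient of any sign. Let $\Omega_\varepsilon=\{\eta b(x_1/\varepsilon)<x_2<d\}$, where $0\le b\in C^2$ is periodic and nonconstant, $\eta\to0$ and $\eta/\varepsilon\to\infty$. Let $H^\varepsilon_a$ be $-\Delta$ with Robin coefficient $a$ on the lower boundary $\Gamma_\varepsilon$ and the Dirichlet condition on the upper one. Let $H_D$ be the Dirichlet Laplacian in $\Omega_0=\{0<x_2<d\}$.

**Proposition D.** *For every bounded real $a$ and all small $\varepsilon$,*
$$\int_{-1}^1\big\|(H^\varepsilon_{a-t}-i)^{-1}F-(H_D-i)^{-1}F\big\|^2_{L^2(\Omega_\varepsilon)}dt\le C\big(\eta^{1/2}+(\varepsilon/\eta)^{1/2}\big)\|F\|^2_{L^2(\Omega_0)} .$$

### Method

The proof has four steps.

1. Roughness produces any Robin coefficient $q\le a$.
2. A resonant periodic coefficient imitates a Wentzell condition, that is, one with a second-order tangential term.
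3. A small Wentzell term of the non-coercive sign carries surface waves, which transmit boundary values along curves.
4. Sums of the resulting nonlocal operators approximate all bounded real symmetric ones.

Throughout, spectral averaging replaces coercivity.

The averaging argument is modelled on Simon–Wolff [16], and adding one direction of oscillation at a time follows Nash [15]. The resonant coefficient comes from the identity for Blaschke factors that is familiar from half-harmonic maps [14]. Closure theorems in a similar spirit are known for diffusion functionals [7] and for vertex couplings of quantum graphs [10].

## 2. Reduction to a fixed domain

Norms without a subscript are $L^2$ norms, and inner products are linear in the first argument. Operators act on vector functions componentwise. We take diagonal sequences freely, since strong resolvent convergence and weak convergence on bounded sets are metrizable.

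A *boundary operator* is a bounded real symmetric operator $K$ on $L^2(\Gamma)$. It is *carried by* a set $\Sigma$ if $K=1_\Sigma K1_\Sigma$. Let $H_K$ be the operator of the form
$$\mathfrak h_K(U,V)=(\nabla U,\nabla V)+(KU,V)_\Gamma,\qquad U,V\in H^1(\Omega).$$

Let $H_D$ be the Dirichlet Laplacian. Let $P:L^2(\Gamma)\to L^2(\Omega)$ be harmonic extension, which is compact. The Dirichlet-to-Neumann map $\Lambda=\partial_\nu P$ is real and self-adjoint with domain $H^1(\Gamma)$. It is a classical pseudodifferential operator with principal symbol $|\xi|$ [18]. For $U=H_D^{-1}F+Pu$ with $u\in H^1(\Gamma)$, Green's formula gives
$$\mathfrak h_K(U,V)=(F,V)+\big((\Lambda+K)u-P^*F,\,V\big)_\Gamma .\tag{2.1}$$
Moreover, $H_KU=F$ exactly when $U$ has this form and $(\Lambda+K)u=P^*F$.

Fix $\omega$ as in Theorem C. For Theorems A and B take $\omega=\Gamma$. Put
$$\mathcal Q=\{q\in C^\infty(\Gamma):\ q\le a,\ \operatorname{supp}(q-a)\subset\omega\}.$$
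The next lemma is essentially known [2, 3, 9].

**Lemma 2.1.** *Suppose a roughening has uniformly bounded gradients and $(1+|\nabla h_k|^2)^{1/2}\to\mu$ weak-star in $L^\infty(\Gamma)$. Then $R_{h_k}(z)\to(H_{a\mu}-z)^{-1}$ in norm. Every $q\in\mathcal Q$ equals $a\mu$ for some such roughening supported in $\omega$.*

*Proof.* Let $\eta_k=\|h_k\|_\infty+1/k$. Replacing the distance $r$ to $\Gamma$ by $r+(1-r/(2\eta_k))_+h_k$ defines uniformly bi-Lipschitz maps $\Psi_k:\Omega\to\Omega_{h_k}$. They equal the identity outside a shrinking collar.

Let $F_k\rightharpoonup F$ and $U_k=R_{h_k}(z)F_k$. Then $U_k$ is bounded in $L^2$, and the trace inequality shows that $U_k\circ\Psi_k$ is bounded in $H^1(\Omega)$. A subsequence converges weakly in $H^1(\Omega)$ and strongly in $L^2(\Omega)$ and $L^2(\Gamma)$. In the pulled-back weak formulation, the collar integrals tend to zero and the boundary weight tends weak-star to $a\mu$. Hence $U_k\to(H_{a\mu}-z)^{-1}F$ strongly. Since $F_k$ was an arbitrary weakly convergent sequence, the resolvents converge in norm.

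For the last claim, take a Morse function $f$ on $\Gamma$ and $0\le\beta\in C_c^\infty(\omega)$. The roughening $k^{-1}\beta(1+\sin kf)$ has $\mu=E(\beta|\nabla f|)$, where
$$E(t)=\frac1{2\pi}\int_0^{2\pi}\sqrt{1+t^2\cos^2\tau}\,d\tau .$$
This is a homeomorphism of $[0,\infty)$ onto $[1,\infty)$. Choose $\beta_j$ with $\beta_j|\nabla f|\to E^{-1}(q/a)$ boundedly and almost everywhere on $\omega$, and take a diagonal sequence. ∎

It therefore suffices to approximate by the operators $H_q$, $q\in\mathcal Q$. The roughenings in Lemma 2.1 tend to zero in every $C^{0,\alpha}$ with $\alpha<1$, and diagonal sequences can be chosen to keep this property.

## 3. Spectral averaging

The first lemma holds in any domain where the inequality $\|V\|_\Gamma^2\le\delta\|\nabla V\|^2+C_\delta\|V\|^2$ is valid for all $\delta>0$.

Let $K$ be a boundary operator and $\theta$ a bounded real function on $\Gamma$. For $\operatorname{Im}t\ge0$ and $f\in L^2(\Gamma)$, define $Z=Z_tf\in H^1(\Omega)$ by
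$$\mathfrak h_K(Z,V)-t(\theta Z,\theta V)_\Gamma-i(Z,V)=(f,V)_\Gamma\quad\text{for all }V\in H^1(\Omega).\tag{3.1}$$
For $V=Z$, the left side has real part at least $\frac12\|\nabla Z\|^2-C\|Z\|^2$ and imaginary part at most $-\|Z\|^2$. By the Lax–Milgram lemma, $Z_t$ is well defined. It is holomorphic in $t$ and continuous up to the real axis.

**Lemma 3.1.** $\displaystyle\int_{\mathbb R}\|Z_t(\theta f)\|^2dt\le\pi\|f\|^2$.

*Proof.* Let $Z=Z_t(\theta f)$ and $\Theta(t)=(Z,\theta f)_\Gamma$. By (3.1),
$$\operatorname{Im}\Theta(t)=\|Z\|^2+\operatorname{Im}t\,\|\theta Z\|_\Gamma^2 .$$
Since $|\Theta|\le\|\theta Z\|_\Gamma\|f\|$, it follows that $|\Theta(iy)|\le\|f\|^2/y$. A nonnegative harmonic function dominates the Poisson integral of its boundary values. Hence
$$\frac1\pi\int\frac{y}{t^2+y^2}\|Z_t(\theta f)\|^2dt\le\frac{\|f\|^2}y .$$
Multiply by $y$ and let $y\to\infty$. ∎

The constant does not depend on $K$. This lets us correct approximate solutions without any lower bound on the operator.

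**Lemma 3.2.** *Let $\Sigma\subset\omega$ be compact. Let $\theta\in C_c^\infty(\omega)$ satisfy $0\le\theta\le1$ and equal $1$ near $\Sigma$. Let $\mathcal K$ be a set of boundary operators $K'$ such that $K'-a$ is carried by $\Sigma$, and let $K$ be a boundary operator.*

*Suppose that for every $N$ and every $u\in H^1(\Gamma;\mathbb R^N)$ there are $K_j\in\mathcal K$ and $u_j\in H^1(\Gamma;\mathbb R^N)$ with*
$$u_j\rightharpoonup u,\qquad(\Lambda+K_j)u_j\to(\Lambda+K)u\qquad\text{in }L^2(\Gamma).\tag{3.2}$$
*Then $H_K$ is a strong resolvent limit of operators $H_{K'-t\theta^2}$ with $K'\in\mathcal K$ and $0\le t\le1$.*

*Proof.* Define $Z_t$ using $K'\in\mathcal K$. We first show that
$$\int_0^1\|Z_tf\|^2dt\le C\|f\|^2\tag{3.3}$$
with $C$ independent of $K'$. By Lemma 3.1, it suffices to bound $Z=Z_t((1-\theta)f)$.

Take a real $\zeta\in C^\infty(\overline\Omega)$ that vanishes on $\Sigma$ and equals $1$ on $\operatorname{supp}(1-\theta)$. Test (3.1) with $Z$ and with $\zeta^2Z$. In the second test $K'-a$ drops out. We obtain
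$$\|Z\|^2\le\|f\|\,\|\zeta Z\|_\Gamma,\qquad\|\nabla(\zeta Z)\|^2\le C\big(\|Z\|^2+\|\zeta Z\|_\Gamma^2+\|f\|^2\big).$$
The second bound and the trace inequality give $\|\zeta Z\|_\Gamma\le C(\|Z\|+\|f\|)$. The first then gives $\|Z\|\le C\|f\|$, which proves (3.3).

Now let $U\in D(H_K)^N$ be real, with trace $u$ and $F=H_KU$. Take $K_j,u_j$ from (3.2), and put
$$U_j=H_D^{-1}F+Pu_j,\qquad f_j=(\Lambda+K_j)u_j-P^*F.$$
Then $f_j\to0$, and $U_j\to U$ because $P$ is compact. By (2.1), with $Z_t$ defined using $K_j$,
$$(H_{K_j-t\theta^2}-i)^{-1}(F-iU_j)-U_j=-Z_tf_j+tZ_t(\theta^2u_j).$$
By (3.3), the squared norm of the right side has mean at most $C(\|f_j\|^2/\delta+\delta\|u_j\|^2)$ over $0\le t\le\delta$. Taking $\delta=\|f_j\|+1/j$, we find $t_j\to0$ with
$$(H_{K_j-t_j\theta^2}-i)^{-1}(H_K-i)U\to U .$$
The components of the vectors $(H_K-i)U$ span $L^2(\Omega)$, and $N$ is arbitrary. The lemma follows. ∎

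*Proof of Proposition D.* Put $\varrho=\eta^{1/2}+(\varepsilon/\eta)^{1/2}$, $U=(H_1^\varepsilon-i)^{-1}F$ and $U_0=(H_D-i)^{-1}F$. Theorem 1.4 of [3], applied with the coefficient $1$, states that $\|U-U_0\|_{H^1(\Omega_\varepsilon)}\le C\varrho\|F\|$. By $H^2$ regularity, $\|U_0\|_{H^1(\Omega_0\setminus\Omega_\varepsilon)}\le C\eta^{1/2}\|F\|$. Subtracting the identities
$$\|\nabla U\|^2+\|U\|^2_{\Gamma_\varepsilon}=\operatorname{Re}(F,U),\qquad\|\nabla U_0\|^2=\operatorname{Re}(F,U_0)$$
gives $\|U\|_{\Gamma_\varepsilon}^2\le C\varrho\|F\|^2$.

Define $Z_t$ on $\Omega_\varepsilon$ with $K=a$ and $\theta=1$, using functions that vanish on the upper boundary. Then
$$(H^\varepsilon_{a-t}-i)^{-1}F=U-Z_t\big((a-1)U|_{\Gamma_\varepsilon}\big)+tZ_t\big(U|_{\Gamma_\varepsilon}\big).$$
Lemma 3.1 finishes the proof. ∎

## 4. Three oscillatory constructions

A *phase* on an open set $O\subset\Gamma$ is a smooth real function $\varphi$, defined near $\overline O$, with $\ell:=|\nabla\varphi|>0$. Put $X=\nabla\varphi/\ell$ and $T=X+\frac12\operatorname{div}X$. The operator $T$ is skew-symmetric.

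There is a smooth real function $\sigma$ such that, for $w\in C_c^\infty(O)$ and $\lambda\ne0$,
$$\Lambda(e^{i\lambda\varphi}w)=e^{i\lambda\varphi}\big(|\lambda|\ell w-i\operatorname{sgn}(\lambda)Tw+\sigma w\big)+O_w\big((1+|\lambda|)^{-1}\big).\tag{4.1}$$
Here and below, remainders are measured in $L^2(\Gamma)$. For $\lambda\to+\infty$, the standard expansion of a pseudodifferential operator on an oscillating function [17, Ch. VIII, §7] gives the leading terms $\lambda\ell w+(-iX+c)w$ with $c$ smooth. Symmetry of $\Lambda$ forces $-iX+c=-iT+\sigma$ with $\sigma$ real. The case $\lambda<0$ follows by conjugation.

For a smooth $2\pi$-periodic function $\psi(\tau)$, let $\langle\psi\rangle$ be its mean. Let $|D|$ and $\mathcal H$ be the Fourier multipliers $|j|$ and $-i\operatorname{sgn}j$. Summing (4.1) over the Fourier series of $\psi$ gives
$$\Lambda\big(w\,\psi(k\varphi)\big)=\langle\psi\rangle\Lambda w+\Big[k\ell w\,|D|\psi+(Tw)\,\mathcal H\psi+\sigma w(\psi-\langle\psi\rangle)\Big]_{\tau=k\varphi}+O(k^{-1}).\tag{4.2}$$

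Call a boundary operator $K_0$ *blind to $\varphi$* if $K_0(e^{i\lambda\varphi}w)\to0$ as $|\lambda|\to\infty$ for all $w\in C_c^\infty(O)$. In that case $K_0(w\psi(k\varphi))\to\langle\psi\rangle K_0w$. Compact operators are blind to every phase.

### 4.1. Cutting with a negative coefficient

**Lemma 4.1.** *Let $Q$ be a compact subset of an open set $O\subset\Gamma$. Let $u\in H^1(\Gamma;\mathbb R^N)$ and $\epsilon>0$. There are $0\le g\in C_c^\infty(O)$, an open set $O'$ with $Q\subset O'\Subset O$, and a smooth real $\tilde u$ vanishing near $\partial O'$, such that*
$$\|\tilde u-u\|+\|(\Lambda-g)\tilde u-\Lambda u\|<\epsilon .$$

*Proof.* We may assume that $u$ is smooth. Choose a smoothly bounded open set $O_1$ with $Q\subset O_1\Subset O$. Let $s$ be the signed distance to $\partial O_1$, negative inside. Let $\zeta\ge0$ be a cutoff supported in a thin collar of $\partial O_1$ and equal to $1$ near $\partial O_1$. Set
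$$b_\delta(s)=\frac{s-i\delta}{s+i\delta}=1-2\delta\int_0^\infty e^{-\delta\lambda}e^{i\lambda s}d\lambda,\qquad p_\delta(s)=\frac{2\delta}{s^2+\delta^2}.$$
Then $-ib_\delta'=p_\delta b_\delta$ and $\|b_\delta-1\|=O(\delta^{1/2})$.

Put $u_\delta=u+\zeta u\operatorname{Re}(b_\delta-1)$. Apply (4.1) with the phase $s$ and integrate in $\lambda$. This gives
$$\Lambda u_\delta=\Lambda u+\zeta p_\delta u\operatorname{Re}b_\delta+\operatorname{Re}\big[(b_\delta-1)(\sigma-iT)(\zeta u)\big]+O(\delta|\log\delta|).$$
Since $p_\delta=O(\delta)$ where $\zeta\ne1$, we conclude that $u_\delta\to u$ and $(\Lambda-\zeta p_\delta)u_\delta\to\Lambda u$.

Fix a small $\delta$, and take $g=\zeta p_\delta$ and $O'=\{s<-\delta\}$. The function $u_\delta$ vanishes on $\partial O'$. It is therefore an $H^1$ limit of smooth functions vanishing near $\partial O'$. ∎

### 4.2. Wentzell conditions from Robin conditions

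For $0<r<1$ let
$$B(\tau)=\frac{e^{i\tau}+r}{1+re^{i\tau}},\qquad p(\tau)=\frac{1-r^2}{|1+re^{i\tau}|^2}.$$
The function $B$ has mean $r$ and no negative frequencies, and $-iB'=pB$. Hence $|D|B=pB$. Let $\mathcal L_\xi=|D+\xi|-p$, acting on periodic functions.

**Lemma 4.2.** *If $r$ is small enough, then $\ker\mathcal L_0=\operatorname{span}(B,\overline B)$. Moreover, there is $c>0$ such that $\|\mathcal L_\xi v\|\ge c|\xi|\,\|v\|$ for $|\xi|\le\frac12$.*

*Proof.* By conjugation we may assume $0\le\xi\le\frac12$. Then $\mathcal L_\xi=\mathcal L_0+\xi J$, where $J$ is $1$ on frequencies $j\ge0$ and $-1$ on the others.

Let $\Pi$ be the projection onto $\operatorname{span}(e^{\pm i\tau})$. Let $M$ send $e^{i\tau}$ to $B$, send $e^{-i\tau}$ to $\overline B$, and fix the other exponentials. Since $\mathcal L_0M\Pi=0$,
$$\mathcal L_\xi Mv=(|D+\xi|-1)v+(1-p)(1-\Pi)v+\xi J(M-1)\Pi v .$$
The first term has squared norm at least $\frac14\|(1-\Pi)v\|^2+\xi^2\|\Pi v\|^2$. Also $\|1-p\|_\infty+\|M-1\|=O(r)$. So for small $r$ the map $M$ is invertible, and
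$$\|\mathcal L_\xi Mv\|\ge c\big(\|(1-\Pi)v\|+\xi\|\Pi v\|\big).$$
Both claims follow. ∎

We fix such an $r$.

**Lemma 4.3.** *Let $\varphi$ be a phase on $O$, and let $K_0$ be blind to it. Let $q$ and $c>0$ be smooth real functions on $\overline O$. There is a smooth real function $W(x,\tau)$, periodic in $\tau$, such that*
$$q_k=-k\ell\,p(k\varphi)+W(x,k\varphi)$$
*has the following property. For every $u\in C_c^\infty(O;\mathbb R^N)$ there are smooth real $u_k\rightharpoonup u$, supported in $\operatorname{supp}u$, with*
$$(\Lambda+K_0+q_k)u_k\to(\Lambda+K_0+q+TcT)u .$$
*They satisfy $\limsup\|u_k\|\le C(\|u\|+\|cTu\|)$ with an absolute constant $C$.*

Note that $q_k\to-\infty$ uniformly.

*Proof.* Let $\psi_0=\operatorname{Re}B/r$ and $\psi_1=\operatorname{Im}B/r$. Then $\psi_0$ is even with mean $1$, $\psi_1$ is odd, $\mathcal H\psi_0=\psi_1$ and $\mathcal H\psi_1=1-\psi_0$. Put
$$\kappa=\langle\psi_1^2\rangle=\langle\psi_0(\psi_0-1)\rangle>0 .$$
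The functions $\psi_0^2$ and $\psi_1^2$ are linearly independent, since $\psi_1(0)=0\ne\psi_0(0)$. So there is a combination $W$ of them, with smooth $x$-dependent coefficients, such that
$$\langle W\psi_0^2\rangle=q-\kappa\sigma,\qquad\langle W\psi_1^2\rangle=\kappa^2/c-\kappa\sigma .$$

Let $v=-cTu/\kappa$ and
$$G(x,\tau)=(Tu+\sigma v)\psi_1+(\sigma u-Tv)(\psi_0-1)+W(u\psi_0+v\psi_1)-(q+TcT)u .$$
Because $W$ is even in $\tau$,
$$\langle G\psi_0\rangle=-\kappa Tv+qu-(q+TcT)u=0,\qquad\langle G\psi_1\rangle=\kappa Tu+\kappa^2v/c=0 .$$
By Lemma 4.2 we can solve $\ell\mathcal L_0z=-G$ with $z\perp\ker\mathcal L_0$. Like $G$, the function $z$ is a finite sum of products $w(x)\psi(\tau)$ of smooth functions with $\operatorname{supp}w\subset\operatorname{supp}u$. Set
$$u_k=\big[u\psi_0+v\psi_1+k^{-1}z\big]_{\tau=k\varphi}.$$
In (4.2) the terms of order $k$ cancel against $-k\ell p$, and
$$(\Lambda+q_k)u_k=(\Lambda+q+TcT)u+[G+\ell\mathcal L_0z]_{\tau=k\varphi}+O(k^{-1}).$$
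The bracket is zero. Finally $u_k\rightharpoonup u$, and $K_0u_k\to K_0u$ by blindness. ∎

### 4.3. Nonlocal conditions from Wentzell conditions

A *tube* is an open set $O\Subset\omega$ with a phase $\varphi$ and coordinates $(s,y)\in I\times Y$ in which $X=\partial_s$. Here $I$ is an interval and $Y$ is a ball in $\mathbb R^{n-2}$, or a point if $n=2$. We require the coordinates to extend to a neighbourhood of $\overline O$.

Write the surface measure as $m\,ds\,dy$. Then $T=m^{-1/2}\partial_sm^{1/2}$. A *line operator* is a boundary operator, carried by a tube, of the form
$$(K_1u)(s,y)=\pm\gamma(s,y)\int_I(\gamma um)(s',y)\,ds',\qquad\gamma\in C_c^\infty(O;\mathbb R).$$

**Lemma 4.4.** *For each line operator $K_1$ there are a constant $C$ and a compact set $Q$, with $\operatorname{supp}\gamma\subset Q\subset O$, such that the following holds.*

*Let $q$ be smooth and real, let $K_0$ be blind to $\varphi$, and let $u\in C_c^\infty(O;\mathbb R^N)$. There are smooth real $q_k$ and $c_k>0$ on $\overline O$, and smooth real $v_k\rightharpoonup u$ supported in $Q\cup\operatorname{supp}u$, with*
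$$(\Lambda+K_0+q_k+Tc_kT)v_k\to(\Lambda+K_0+q+K_1)u$$
*and $\limsup(\|v_k\|+\|c_kTv_k\|)\le C\|u\|$.*

*Proof.* Choose a compact interval $I_0\subset I$ and a compact set $Y_0\subset Y$ with $\operatorname{supp}\gamma\subset I_0\times Y_0$. Take a real $\rho\in C_c^\infty(I)$ equal to $1$ on $I_0$, and let $Q=\operatorname{supp}\rho\times Y_0$. The signs $\pm$ below are those of $K_1$.

Choose a real $g_2\in C_c^\infty(I_0)$ with $\int g_2\,ds=\mp\frac14$. For $\delta>0$ put
$$g_1=m^{1/2}\gamma,\qquad g_3=\frac{\rho\rho'}{\rho^2+\delta},$$
and define
$$c_k=\frac1{k\ell}+\frac{q+\sigma-g_2}{(k\ell)^2},\qquad q_k=q+g_1\cos k\varphi+2g_2\cos2k\varphi+2g_3\sin2k\varphi .\tag{4.3}$$

Let $N_k=\Lambda+q+Tc_kT$. From (4.1) and $Te^{i\lambda\varphi}=e^{i\lambda\varphi}(i\lambda\ell+T)$ we get
$$\begin{aligned}
N_kw&=(\Lambda+q)w+O(k^{-1}),\\
N_k(e^{ijk\varphi}w)&=e^{ijk\varphi}(ijT+g_2)w+O(k^{-1})&&(|j|=1),\\
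N_k(e^{ijk\varphi}w)&=k\ell(|j|-j^2)e^{ijk\varphi}w+O(1)&&(|j|=2,3).
\end{aligned}$$

We now choose the amplitudes of the surface wave. Put
$$A(y)=\int\gamma um\,ds,\qquad\alpha=\pm2m^{-1/2}\rho A,$$
so that $\frac12g_1\alpha=K_1u$. The equation $T\beta=-g_1u-2g_2\alpha$ reads
$$\partial_s(m^{1/2}\beta)=-m\gamma u\mp4g_2A .$$
The right side has integral $-A+A=0$ on each line. So there is a smooth solution $\beta$ supported in $I_0\times Y_0$. It satisfies $g_3\beta=0$, and $\|\alpha\|+\|\beta\|\le C\|u\|$.

Writing $\tau=k\varphi$ and multiplying out, we find
$$\begin{aligned}
(\Lambda+q_k+Tc_kT)&(u+\alpha\cos\tau+\beta\sin\tau)\\
&=(\Lambda+q)u+\tfrac12g_1\alpha+(T\beta+g_1u+2g_2\alpha+g_3\beta)\cos\tau\\
&\quad+(g_3\alpha-T\alpha)\sin\tau+\sum_{|j|=2,3}r_je^{ij\tau}+O(k^{-1}).
\end{aligned}$$
Here the functions $r_j=\overline{r_{-j}}$ are smooth, independent of $k$, and supported in $Q\cup\operatorname{supp}u$.

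The coefficient of $\cos\tau$ vanishes. The sum is cancelled by taking
$$v_k=u+\alpha\cos\tau+\beta\sin\tau+\frac1{k\ell}\sum_{|j|=2,3}\frac{r_je^{ij\tau}}{j^2-|j|}.$$
The coefficient of $\sin\tau$ is $\mp2m^{-1/2}A\rho'\,\delta/(\rho^2+\delta)$. It tends to zero in $L^2$ as $\delta\to0$, because $\rho'=0$ almost everywhere on $\{\rho=0\}$.

Finally, $K_0v_k\to K_0u$ and $c_kTv_k=\beta\cos\tau-\alpha\sin\tau+O(k^{-1})$. Letting $\delta\to0$ slowly with $k$ proves the lemma. ∎

## 5. Proof of Theorem C

Call $K_1+\dots+K_M$ an *admissible sum* if each $K_j$ is a line operator, with phase $\varphi_j$, and $K_i$ is blind to $\varphi_j$ whenever $i<j$.

**Lemma 5.1.** *For every $q\in\mathcal Q$ and every admissible sum, $H_{q+K_1+\dots+K_M}$ is a strong resolvent limit of operators $H_{q'}$ with $q'\in\mathcal Q$.*

*Proof.* We use induction on $M$; the case $M=0$ is trivial. Let $K_0=K_1+\dots+K_{M-1}$. Let $O$ be the tube of $K_M$, and let $Q$ be as in Lemma 4.4. We verify (3.2) for $K=q+K_0+K_M$ and
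$$\mathcal K=\{q'+K_0:\ q'\in\mathcal Q,\ q'=q\text{ outside }O\}.$$

Given $u$, Lemma 4.1 provides $g$, $O'$ and $\tilde u$. The pair $\big(\tilde u,(\Lambda+K-g)\tilde u\big)$ is as close as we wish to $\big(u,(\Lambda+K)u\big)$ in $L^2$. Write $\tilde u=u'+u''$ with $u'=1_{O'}\tilde u\in C_c^\infty(O')$. Then $K_Mu''=0$.

Apply Lemma 4.4 to $u'$ and the coefficient $q-g$. Then apply Lemma 4.3 to each resulting triple $(v_k,q_k,c_k)$. A diagonal sequence gives $w_j\in C_c^\infty(O';\mathbb R^N)$ and smooth functions $\hat q_j\le q-g$ on $\overline O$ with
$$w_j\rightharpoonup u',\qquad\limsup\|w_j\|\le C\|u'\|,\qquad(\Lambda+K_0+\hat q_j)w_j\to(\Lambda+K-g)u' .$$
The constant $C$ depends only on $K_M$.

Choose $\zeta_j\in C_c^\infty(O';[0,1])$ equal to $1$ on $\operatorname{supp}w_j$, and put $q_j'=\zeta_j\hat q_j+(1-\zeta_j)(q-g)$. Then $q_j'+K_0\in\mathcal K$, and
$$w_j+u''\rightharpoonup\tilde u,\qquad(\Lambda+K_0+q_j')(w_j+u'')\to(\Lambda+K-g)\tilde u .$$
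The $L^2$ bounds do not depend on the accuracy chosen in Lemma 4.1, so one more diagonal sequence gives (3.2).

Since $q'-t\theta^2\in\mathcal Q$ for $q'\in\mathcal Q$ and $t\ge0$, Lemma 3.2 and the induction hypothesis finish the proof. ∎

**Lemma 5.2.** *Let $\omega'\Subset\omega$ be open and connected. Let $K$ be a boundary operator carried by $\omega'$, and let $u\in L^2(\Gamma;\mathbb R^N)$. Then $Ku$ is an $L^2$ limit of vectors $K'u$, where $K'$ is an admissible sum with tubes in $\omega'$.*

*Proof.* First ignore admissibility. The vectors $K'u$ then form a real linear space. Let $v\in L^2(\Gamma;\mathbb R^N)$ be orthogonal to it. We must show that $(Ku,v)=0$. Put
$$\Phi(x,x')=u(x)\cdot v(x')+v(x)\cdot u(x').$$
Polarization in $\gamma$ shows that, for every tube $O\Subset\omega'$ and all real $\gamma_1,\gamma_2\in C_c^\infty(O)$,
$$\iiint(m\gamma_1)(s,y)\,(m\gamma_2)(s',y)\,\Phi\big((s,y),(s',y)\big)\,ds\,ds'\,dy=0 .\tag{5.1}$$

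Let $x_1\ne x_2$ in $\omega'$ be Lebesgue points of $(u,v)$ in the $L^2$ sense. Since $\omega'$ is connected, both lie in the interior of a smooth embedded arc in $\omega'$. Near the arc, let $\varphi$ be the arclength parameter of the nearest point on it. The arc is an integral curve of $\nabla\varphi$. A thin flow box is therefore a tube in which $x_i=(s_i,0)$.

In (5.1) take
$$m\gamma_i=\delta^{-n/2}\chi\big((s-s_i)/\delta,\,y/\delta\big)$$
with a fixed bump function $\chi\ge0$. As $\delta\to0$, the rescalings of $u$ and $v$ around $x_i$ converge to constants in $L^2_{\rm loc}$. We obtain $\Phi(x_1,x_2)=0$.

Thus the finite-rank operator $\sum_l(u_l\otimes v_l+v_l\otimes u_l)$ vanishes on $L^2(\omega')$. Taking the trace of its product with $K$ gives $2(Ku,v)=0$.

It remains to make a given finite sum admissible by a small change. Suppose that $X_i\varphi_j\ne0$ almost everywhere on $O_i\cap O_j$. On almost every line of $O_i$, the integral $\int\gamma_im_ie^{i\lambda\varphi_j}w\,ds$ then tends to zero. To see this, discard a small neighbourhood of the critical set and integrate by parts. By dominated convergence, $K_i$ is blind to $\varphi_j$.

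To arrange this condition, replace $\varphi_j$ by $\varphi_j+\mathbf p\cdot x$ with a small $\mathbf p\in\mathbb R^n$, successively for $j=2,\dots,M$. At each point, $X_i\varphi_j+\mathbf p\cdot X_i$ vanishes only for $\mathbf p$ in a hyperplane. By Fubini's theorem, almost every $\mathbf p$ works for all $i<j$.

Define the new tube by flowing from a fixed cross-section of the old one, and keep the same function $\gamma_j(s,y)$. As $\mathbf p\to0$ the coordinates converge smoothly, so the new line operator converges strongly to the old one. ∎

*Proof of Theorem C.* Exhaust $\omega$ by connected open sets $\omega'\Subset\omega$. The operators $1_{\omega'}K1_{\omega'}$ are uniformly bounded and converge strongly to $K$. By the energy estimate, the corresponding resolvents converge strongly. So we may assume that $K$ is carried by one such $\omega'$.

Lemma 5.2 verifies (3.2) for the operator $a+K$, with $u_j=u$ and $\Sigma=\overline{\omega'}$. By Lemma 3.2, $H_{a+K}$ is a strong resolvent limit of operators $H_{a-t\theta^2+K'}$ with $K'$ admissible. Lemmas 5.1 and 2.1 complete the proof. ∎

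## 6. Proof of Theorem A

Give $\mathcal D=\{U\in L^2(\Omega):\Delta U\in L^2(\Omega)\}$ the graph norm. The space $C^\infty(\overline\Omega)$ is dense in $\mathcal D$ [12, Ch. 2, §6]. For real $U,V\in\mathcal D$ put
$$[U,V]=(-\Delta U,V)-(U,-\Delta V).$$

**Lemma 6.1.** *Let $U_1,\dots,U_N\in\mathcal D$ be real, with $|[U_i,U_j]|<\delta^2$ for all $i,j$. There are a boundary operator $K$ and functions $V_i\in D(H_K)$ with $\|V_i-U_i\|_{\mathcal D}\le C_N\delta$.*

*Proof.* By density we may assume that the $U_i$ are smooth. Choose real orthonormal harmonic polynomials $\phi_1,\dots,\phi_N$ such that, with $\chi_l=H_D^{-1}\phi_l$,
$$[\phi_l,U_i]=[\chi_l,U_i]=0\quad\text{for all }i,l.$$
This is possible because these are finitely many linear conditions on an infinite-dimensional space. We have $[\phi_l,\phi_j]=[\chi_l,\chi_j]=0$ and $[\chi_l,\phi_j]=\delta_{lj}$. Hence the functions
$$V_i=U_i+\delta\phi_i-\frac1{2\delta}\sum_l[U_i,U_l]\,\chi_l$$
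satisfy $[V_i,V_j]=0$ and $[\chi_l,V_i]=\delta\,\delta_{li}$.

Let $v_i=V_i|_\Gamma$ and $f_i=-\partial_\nu V_i$. By Green's formula, the first relation says that the matrix $(f_i,v_j)$ is symmetric. The second shows that the $v_i$ are linearly independent, since $[\chi_l,V]$ depends only on the trace of $V$.

Let $\Pi$ be the orthogonal projection onto the span of the $v_i$. Define $G$ by $Gv_i=f_i$ and $G=G\Pi$. Then $\Pi G$ is symmetric, so $K=G+G^*-\Pi G$ is a boundary operator with $Kv_i=f_i$. Thus $V_i\in D(H_K)$. ∎

### Every real generalized resolvent occurs

Let $\widetilde H$ be as in the definition. Choose real vectors $\mathbf U_i=U_i\oplus\alpha_i$, $i\ge1$, that span a core of $\widetilde H$. Testing against $C_c^\infty(\Omega)$ shows that $U_i\in\mathcal D$ and $\widetilde H\mathbf U_i=(-\Delta U_i)\oplus\beta_i$ for some $\beta_i\in\mathcal E$.

The harmonic functions form an infinite-dimensional closed subspace of $L^2(\Omega)$. So there are real isometries $I_k$ of $\mathcal E$ into this subspace with $I_k\to0$ weakly. Put
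$$J_k(U\oplus\alpha)=U+I_k\alpha,\qquad U_i^k=J_k\mathbf U_i+H_D^{-1}I_k\beta_i .$$
Then $-\Delta U_i^k=J_k\widetilde H\mathbf U_i$. Since $H_D^{-1}$ is compact, $U_i^k-J_k\mathbf U_i\to0$. Also $(J_k\mathbf U,J_k\mathbf V)\to(\mathbf U,\mathbf V)$ for all $\mathbf U,\mathbf V$. The symmetry of $\widetilde H$ therefore gives $[U_i^k,U_j^k]\to0$.

Apply Lemma 6.1 with $N=N(k)\to\infty$ slowly. We obtain boundary operators $K_k$ and functions $V_i^k\in D(H_{K_k})$ such that, for each $i$,
$$V_i^k-J_k\mathbf U_i\to0,\qquad H_{K_k}V_i^k-J_k\widetilde H\mathbf U_i\to0 .$$
It follows that the uniformly bounded operators
$$(H_{K_k}-z)^{-1}J_k-J_k(\widetilde H-z)^{-1}$$
tend to zero on each vector $(\widetilde H-z)\mathbf U_i$. Hence they tend to zero strongly.

Apply them to $F\oplus0$. Since $J_k$ tends weakly to the projection onto $L^2(\Omega)$, we get $(H_{K_k}-z)^{-1}F\rightharpoonup R(z)F$. Theorem C, with $\omega=\Gamma$ and the operator $K_k-a$, applies to each $H_{K_k}$. A diagonal sequence gives the required roughening.

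### No other limit occurs

Let $h_k$ be a roughening, and let $E_k$ be the spectral measure of $H(h_k)$, extended by zero. For $U\in C_c^\infty(\Omega)$, large $k$ and all $j\ge0$,
$$\int\lambda^j\,d(E_k(\lambda)U,U)=((-\Delta)^jU,U).$$
So these measures are tight, and their moments are uniformly integrable. By Helly's theorem and polarization, a subsequence of $E_k$ converges weakly to a real positive operator measure $E$. It satisfies $E(\mathbb R)=1$ and has the same moments on $C_c^\infty(\Omega)$.

Naimark's dilation theorem [1] holds equally in real Hilbert spaces. It represents $E$ as the compression of the spectral measure of a real self-adjoint operator $\widetilde H$ in a separable space $L^2(\Omega)\oplus\mathcal E$.

For $U\in C_c^\infty(\Omega)$, the first two moments show that $\|\widetilde HU\|=\|\Delta U\|$ and that the $L^2(\Omega)$ component of $\widetilde HU$ is $-\Delta U$. Thus $\widetilde H$ extends $S$. This proves part 1.

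For part 2, a strong limit is real. It extends $S$, because $R_{h_k}(z)(-\Delta-z)U=U$ for $U\in C_c^\infty(\Omega)$ and large $k$.

Conversely, if $H$ is a real self-adjoint extension of $S$, part 1 gives weak convergence to $(H-z)^{-1}$. The identity
$$\operatorname{Im}(R_h(z)F,F)=\operatorname{Im}z\,\|R_h(z)F\|^2$$
then gives convergence of the norms, and hence strong convergence. ∎

## 7. Proof of Theorem B

Necessity follows from Theorem A, since norm limits of compact operators are compact. For sufficiency we use the fact that, in the plane, our constructions create only boundedly many boundary eigenvalues near zero.

**Lemma 7.1.** *Let $A$ and $A_k$ be real self-adjoint operators in $L^2(\Gamma)$. Assume that $A$ is boundedly invertible and has $C^\infty(\Gamma)$ as a core. Suppose that:*

1. *for each smooth real $u$ there are $u_k\rightharpoonup u$ with $A_ku_k\to Au$ and $\limsup\|u_k\|\le C\|Au\|$, where $C$ is independent of $u$;*
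2. *the number of spectral points of $A_k$ in $[-1,1]$ is bounded in $k$.*

*Then, for every compact operator $\mathcal P$ defined on $L^2(\Gamma)$, the operator $\mathcal PA^{-1}\mathcal P^*$ is a norm limit of operators $\mathcal P(A_k-t)^{-1}\mathcal P^*$, with $k\to\infty$ along a subsequence and $t\downarrow0$.*

*Proof.* Pass to a subsequence along which the spectra in $[-1,1]$ accumulate at only finitely many points. Then $\limsup_k\|(A_k-t)^{-1}\|\le1/t$ for all small $t>0$.

Let $G_t$ be any weak limit point of $(A_k-t)^{-1}$. With $f=Au$ and $f_k=A_ku_k$, we have
$$((A_k-t)^{-1}f_k,f_k)=(u_k,f_k)+t\|u_k\|^2+t^2((A_k-t)^{-1}u_k,u_k).$$
In the limit, $|((G_t-A^{-1})f,f)|\le2C^2t\|f\|^2$ for a dense set of real $f$. Hence $\|G_t-A^{-1}\|\le2C^2t$. Since $\mathcal P$ is compact,
$$\limsup_k\big\|\mathcal P\big((A_k-t)^{-1}-A^{-1}\big)\mathcal P^*\big\|\le2C^2t\|\mathcal P\|^2 .\qquad∎$$

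Rescale so that $\Gamma$ has length $2\pi$. Let $s$ be arclength and $D=-i\partial_s$. Then $\Lambda-|D|$ is smoothing. Indeed, by the Riemann map, $\Lambda$ is $\partial_s$ composed with a pullback of the Hilbert transform of the circle. An orientation-preserving diffeomorphism changes that transform by a smooth kernel. So (4.1) and (4.2) hold on all of $\Gamma$ for integer frequencies, with $\varphi=s$, $\ell=1$, $T=\partial_s$ and $\sigma=0$.

Let $H$ be a real self-adjoint extension of $S$ with compact resolvent. Fix $\lambda<0$ outside its spectrum. Let $P_\lambda$ and $\Lambda_\lambda$ be the Poisson operator and the Dirichlet-to-Neumann map of $-\Delta-\lambda$. Both $P_\lambda$ and $\Lambda_\lambda-\Lambda=-\lambda P^*P_\lambda$ are compact. As in (2.1),
$$(H_q-\lambda)^{-1}=(H_D-\lambda)^{-1}+P_\lambda(\Lambda_\lambda+q)^{-1}P_\lambda^*\tag{7.1}$$
whenever $\Lambda_\lambda+q$ is invertible. For invertible $A$, write $\mathcal G(A)=P_\lambda A^{-1}P_\lambda^*$.

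**Lemma 7.2.** *Let $A=\Lambda_\lambda+K_0+q\pm\gamma\otimes\gamma$ be invertible, where $K_0$ is a finite-rank boundary operator and $q,\gamma$ are smooth and real. Then $\mathcal G(A)$ is a norm limit of operators $\mathcal G(\Lambda_\lambda+K_0+q')$ with $q'\in\mathcal Q$.*

*Proof.* **Step 1.** Repeat the construction of Lemma 4.4 on the whole circle, with $m=\rho=1$, $g_3=0$ and $g_2=\mp1/(8\pi)$. Take for $\beta$ the periodic solution of mean zero. No limit in $\delta$ is needed, and the coefficients (4.3) do not depend on $u$. So the operators
$$A_k=\Lambda_\lambda+K_0+q_k+\partial_sc_k\partial_s,\qquad D(A_k)=H^2(\Gamma),$$
satisfy condition 1 of Lemma 7.1. As quadratic forms,
$$|D|-(k^{-1}+Ck^{-2})D^2-C\le A_k\le|D|-(k^{-1}-Ck^{-2})D^2+C .$$
Apply the min–max principle to $-A_k$. The number of eigenvalues of $A_k$ in $[-1,1]$ is at most the number of integers $j$ with
$$\big||j|-j^2/k\big|\le C+1+Cj^2/k^2 .$$
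For large $k$, these integers lie within a bounded distance of $\{0,\pm k\}$. So condition 2 holds. Hence $\mathcal G(A)$ is a norm limit of operators $\mathcal G(A')$, where
$$A'=\Lambda_\lambda+K_0+\tilde q+\partial_sc\,\partial_s$$
is invertible and $\tilde q$ and $c>0$ are smooth.

**Step 2.** Fix such an $A'$. Lemma 4.3, applied on the whole circle, gives operators
$$A_k'=\Lambda_\lambda+K_0-kp(ks)+W(s,ks).$$
They satisfy condition 1 for $A'$, because $\|u\|_{H^1}\le C\|A'u\|$. They differ from $|D|-kp(ks)$ by uniformly bounded operators.

Decompose $L^2(\Gamma)$ into the subspaces of functions $e^{ijs}v(ks)$, where $v$ is periodic and $-k/2<j\le k/2$. On the $j$-th subspace, $|D|-kp(ks)$ acts as $k\mathcal L_{j/k}$. By Lemma 4.2, its eigenvalues there have modulus at least a fixed positive multiple of $|j|$.

So only boundedly many $j$ contribute eigenvalues to a fixed bounded interval. Each contributes boundedly many, since $\mathcal L_\xi\ge|D|-C$. By min–max, condition 2 holds for $A_k'$, and Lemma 7.1 applies. For large $k$, the coefficient $-kp(ks)+W(s,ks)-t$ belongs to $\mathcal Q$. ∎

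*End of the proof of Theorem B.* As in classical extension theory [11], consider
$$G=(H-\lambda)^{-1}-(H_D-\lambda)^{-1}.$$
This operator is real, symmetric and compact, and its range lies in $\ker(S^*-\lambda)$. The space $P_\lambda C^\infty(\Gamma)$ is dense in this kernel, because $C^\infty(\overline\Omega)$ is dense in $\mathcal D$. So $G$ is a norm limit of operators $P_\lambda G_0P_\lambda^*$, where $G_0$ is a finite-rank boundary operator with smooth range.

Fix $G_0$, and let $A_0=\Lambda_\lambda+M$ with a large constant $M$. The operator $1+G_0A_0$ is invertible, since the term $MG_0$ dominates on the finite-dimensional range of $G_0$. Therefore $A_0^{-1}+G_0$ is the inverse of
$$A=A_0-A_0(1+G_0A_0)^{-1}G_0A_0=\Lambda_\lambda+M+\sum_{l=1}^{L}\pm\gamma_l\otimes\gamma_l ,$$
with smooth real $\gamma_l$. We may take $L\ge1$ by allowing $\gamma_l=0$. Since $\|A_0^{-1}\|\le1/M$, we have $\mathcal G(A)\to P_\lambda G_0P_\lambda^*$ as $M\to\infty$.

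Now apply Lemma 7.2 $L$ times, removing one rank-one term each time. This shows that $G$ is a norm limit of operators $\mathcal G(\Lambda_\lambda+q)$ with $q\in\mathcal Q$. By (7.1), $H$ is a norm resolvent limit of the corresponding operators $H_q$. Lemma 2.1 completes the proof. ∎
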